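\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\e{\epsilon}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\R{\mathbb{R}}
\def\MF{\mathcal{MF}}
\def\PMF{\mathcal{PMF}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\dc}[1]{d_\C(#1)}
\newcommand{\dt}[1]{d_\T(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that pseudo-Anosov elements are generic in
Teichm\"uller lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Maher showed that mapping classes with bounded translation length on
the complex of curves have density zero in every bisector of a
Teichm\"uller lattice. We deduce this directly from the lattice point
count of Athreya, Bufetov, Eskin and Mirzakhani, using one identity
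for intersection numbers and the compactness of the space of
projective measured foliations. The deduction does not use the
hyperbolicity of the complex of curves, unique ergodicity, or any
property of centralizers.

Subject code: 37E30, 20F65, 57K20.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be an orientable surface of genus $g$ with $b$ punctures
which is \emph{non-sporadic}, meaning that $3g-3+b \ge 2$. Its mapping
class group $\G$ acts properly discontinuously on Teichm\"uller space
$\T$, preserving the Teichm\"uller metric $d_\T$, and the orbits are
known as \emph{Teichm\"uller lattices}. Fix $x, y \in \T$, and set
\[ \G_r = \{ \g \in \G \mid 0 < \dt{x, \g y} \le r \}. \]
By work of Athreya, Bufetov, Eskin and Mirzakhani \cite{abem}, the
size of $\G_r$ is asymptotic to a constant times $e^{hr}$, where $h =
6g-6+2b$. They also count by direction. Let $S(x)$ be the sphere of
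unit area quadratic differentials on $x$, with the conditional measure
$s_x$ of the Masur--Veech measure, and let $q_x(z) \in S(x)$ be the
initial differential of the geodesic from $x$ to $z$. A mapping class
with $\g y \ne x$ has a forward and a backward direction,
\[ q(x, \g y) = \big( q_x(\g y), \ q_y(\g^{-1} x) \big) \in S(x)
\times S(y), \]
and a \emph{bisector} is the set of $\g$ for which this pair lies in a
given product $U \times V$.

We write $d_\C$ for distance in the $1$-skeleton of the complex of
curves, and
\[ \tau(\g) = \lim_{j \to \infty} \tfrac{1}{j} \dc{\a, \g^j \a} \]
for the translation length of $\g$, where $\a$ is any vertex. The
purpose of this note is to give a short proof of the following result.

\begin{theorem}[Maher {\cite[Theorem 1.1]{maher}}] \label{theorem:main}
Suppose that $\Sigma$ is non-sporadic, and that $\tau$ is bounded on
the set $R \subset \G$. Then for all $x, y \in \T$, and all Borel sets
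$U \subset S(x)$ and $V \subset S(y)$ of positive measure with
boundaries of measure zero,
\begin{equation} \label{eq:main}
\frac{ | \{ \g \in R \cap \G_r \mid q(x, \g y) \in U \times V \} | }
     { | \{ \g \in \G_r \mid q(x, \g y) \in U \times V \} | }
\to 0, \text{ as } r \to \infty.
\end{equation}
\end{theorem}

A periodic or reducible element has a power which fixes a curve, so it
has $\tau = 0$. The theorem therefore shows that pseudo-Anosov
elements are generic.

One may count the points $\g y$ instead of the elements $\g$, as this
changes each count by a factor of at most the order of the stabilizer
of $y$. Positivity of the measures is implicit in \cite{maher}, where
the proof divides by integrals over $U$ and $V$, and it cannot be
dropped. For example, let $U$ consist of the direction of one ray
which diverges in moduli space, let $y \ne x$ lie on this ray, and let
$V = S(y)$. The bisector is then finite and non-empty, and may be
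taken as $R$.

Maher's proof splits $R$ into a dense part and a separated part. The
dense part is controlled by a theorem from \cite{maher1} which places
it near a finite union of centralizers, and which depends on the
hyperbolicity of the complex of curves and on relative bounds for the
conjugacy problem. The separated part is controlled by a packing
argument, using \cite{abem} and a conditional mixing theorem.
Erlandsson, Souto and Tao \cite{est} gave a simpler proof for balls.
They keep the splitting and the centralizer theorem, and replace
\cite{abem} and mixing by curve counting and the ergodicity of the
Thurston measure. Yang \cite{yang} obtained an exponential rate of
decay using contracting elements and projection complexes, and Dowdall
and Masur \cite{dm} estimated the growth rates of the periodic and the
reducible elements.

The argument below gives no rate, but it needs much less. Its only
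substantial input is the theorem from \cite{abem} which evaluates the
denominator of \eqref{eq:main}. Beyond that it uses only classical
facts about measured foliations and quadratic differentials. The set
$R$ is not decomposed, and mapping class groups with non-trivial
center need no separate treatment.

Section \ref{section:flow} collects the background and proves two
short lemmas. Section \ref{section:limit sets} shows that the pairs of
directions of elements of $R$ accumulate on a set of measure zero, and
Section \ref{section:asymptotics} deduces the theorem.

\subsection{Outline}

We take the limit set of $R$ in the product $S(x) \times S(y)$, rather
than in the single sphere $S(x)$. Suppose that $\g_n y$ goes to
infinity, and that the forward and backward directions of $\g_n$
converge to differentials with vertical foliations $F$ and $G$. For
almost every pair of differentials, $F$ is filling and $i(F,G) > 0$.
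In this case the set $X$ of curves which are close to having zero
intersection with $F$ is mapped deep inside itself by $\g_n$: for any
$k$, and all large $n$, it contains the $k$-neighbourhood of $\g_n X$
in the complex of curves. Iterating gives $\tau(\g_n) \ge k$. Hence
the limit set of $R$ has measure zero, and as the pairs of directions
equidistribute, $R$ has density zero.

\subsection{Attributions}

The principle that independence of the forward and backward directions
forces large translation length is familiar for actions on Gromov
hyperbolic spaces, see Maher \cite{maher2} for random walks, and
Gekhtman, Taylor and Tiozzo \cite{gtt} for counting. North--south
dynamics for sequences of mapping classes is also well known, see
Kaimanovich and Masur \cite{km} and Karlsson \cite[Theorem
48]{karlsson}; here we read it off from Lemma \ref{lemma:identity}.
Averaging over rotations, as in Lemma \ref{lemma:null}, is standard
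\cite{kms}. Lemma \ref{lemma:chain} is the argument of Kobayashi
\cite{kobayashi} and Luo for the infinite diameter of the complex of
curves, see \cite{mm}, and a version of it is used in \cite{est}.
Bounding translation length by nesting goes back to Masur and Minsky
\cite{mm}, who use train tracks. The contribution of this note is to
combine these ideas in Proposition \ref{prop:translation}, without
hyperbolicity, and to observe that this proposition and the bisector
count suffice for Theorem \ref{theorem:main}.

\section{The Teichm\"uller geodesic flow} \label{section:flow}

We first recall the classical facts we need, see \cite{flp, hm, ph}.
A \emph{curve} is an isotopy class of essential, non-peripheral simple
closed curves. These are the vertices of the complex of curves, which
is connected, and in which disjoint curves are adjacent. Let $\MF$ be
the space of non-zero measured foliations. Its projectivization $\PMF$
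is compact and metrizable, and the curves are dense in $\PMF$. We use
the same letter for a foliation and its projective class, so $A_n \to
A$ in $\PMF$ means that $a_n A_n \to A$ in $\MF$, for some $a_n > 0$.
The intersection number $i$ on $\MF \times \MF$ is continuous,
symmetric, $\G$-invariant and homogeneous in each variable. The zero
set
\[ Z(F) = \{ A \in \PMF \mid i(A, F) = 0 \} \]
is closed and contains $F$. We say $F$ is \emph{filling} if $Z(F)$
contains no curve. Then
\begin{equation} \label{eq:filling}
F \text{ filling and } A \in Z(F) \quad \Longrightarrow \quad Z(A) = Z(F).
\end{equation}
Indeed, the geodesic lamination corresponding to a filling $F$ is
minimal, and its complementary regions are ideal polygons with at most
one puncture. A measured lamination which does not cross it therefore
has the same support, and a zero set depends only on the support.

Let $Q$ be the bundle of unit area quadratic differentials over $\T$,
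and let $g_t$ be the Teichm\"uller geodesic flow on $Q$. The vertical
and horizontal foliations $q^+ = |\mathrm{Re}\, q^{1/2}|$ and $q^- =
|\mathrm{Im}\, q^{1/2}|$ depend continuously and $\G$-equivariantly on
$q \in Q$, and
\begin{equation} \label{eq:flow}
(g_t q)^\pm = e^{\pm t} q^\pm, \qquad (-q)^\pm = q^\mp.
\end{equation}
Together they fill the surface \cite{gm}, in the sense that
\begin{equation} \label{eq:transverse}
Z(q^+) \cap Z(q^-) = \varnothing.
\end{equation}
The rotations $q \mapsto e^{i \theta} q$ preserve both the
Masur--Veech volume form and the fiber $S(x)$, so they preserve $s_x$.

The bisector count is as follows.

\begin{theorem}[{\cite[Theorem 2.10]{abem}}] \label{theorem:abem}
There are finite Borel measures $m_x$ on $S(x)$ and $m_y$ on $S(y)$,
with the same null sets as $s_x$ and $s_y$, such that
\[ \lim_{r \to \infty} e^{-hr} \, | \{ \g \in \G_r \mid q(x, \g y) \in
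U \times V \} | = m_x(U) \, m_y(V) \]
for all Borel sets $U \subset S(x)$ and $V \subset S(y)$ with
boundaries of measure zero.
\end{theorem}

Up to a constant, the densities of $m_x$ and $m_y$ are the
Hubbard--Masur functions, whose values we do not need. The paper
\cite{abem} is written for closed surfaces. We use the theorem for all
non-sporadic surfaces, exactly as in \cite[Section 2]{maher}, where it
is noted that the same proof applies.

Our first lemma says that if $\g y$ is far from $x$, then for every
curve $\a$, either $\a$ is nearly vertical for the backward direction,
or $\g \a$ is nearly vertical for the forward direction.

\begin{lemma} \label{lemma:identity}
Let $t = \dt{x, \g y} > 0$ and $(q, p) = q(x, \g y)$. Then for every
curve $\a$,
\begin{equation} \label{eq:identity}
i(\a, p^+) \, i(\g \a, q^+) = e^{-2t} \, i(\a, p^-) \, i(\g \a, q^-).
\end{equation}
\end{lemma}

\begin{proof}
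The element $\g$ takes the geodesic from $y$ to $\g^{-1} x$ to the
geodesic from $\g y$ to $x$, whose initial differential is $-g_t q$.
So $\g p = -g_t q$, and \eqref{eq:flow} gives $\g p^+ = e^{-t} q^-$
and $q^+ = e^{-t} \g p^-$. As $i$ is $\G$-invariant,
\[ i(\a, p^+) = e^{-t} \, i(\g \a, q^-) \qquad \text{and} \qquad
i(\g \a, q^+) = e^{-t} \, i(\a, p^-). \]
The product of these two equations is \eqref{eq:identity}.
\end{proof}

We define the set of \emph{exceptional} pairs of directions to be
\[ E = \{ (q, p) \in S(x) \times S(y) \mid q^+ \text{ is not filling,
or } i(q^+, p^+) = 0 \}. \]

\begin{lemma} \label{lemma:null}
The set $E$ has measure zero for $s_x \times s_y$.
\end{lemma}

\begin{proof}
For $F \in \MF$, let $E_F = \{ q \in S(x) \mid i(q^+, F) = 0 \}$. If
$e^{i \theta} \ne 1$, then $q^+$ and $(e^{i \theta} q)^+$ are the
straight line foliations of the flat surface $q$ in two different
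directions. Up to scale, they are therefore the vertical and
horizontal foliations of a single differential in the
$SL(2,\R)$-orbit of $q$. By \eqref{eq:transverse}, the set $E_F$ thus
meets each rotation orbit in at most one point. As $s_x$ is rotation
invariant,
\[ s_x(E_F) = \int_{S(x)} \frac{1}{2\pi} \int_0^{2 \pi}
\mathbf{1}_{E_F}(e^{i \theta} q) \, d\theta \, ds_x(q) = 0. \]
The set $E$ is a countable union of closed sets, and its slice over $p
\in S(y)$ is the union of $E_{p^+}$ and the sets $E_\a$, where $\a$
runs over the countably many curves. The lemma follows from Fubini's
theorem.
\end{proof}

\section{Limit sets} \label{section:limit sets}

The \emph{limit set} $L(R) \subset S(x) \times S(y)$ of a set $R
\subset \G$ consists of all limits of sequences $q(x, \g_n y)$, with
$\g_n \in R$ and $\dt{x, \g_n y} \to \infty$. It is closed, and hence
compact. In this section we show that $L(R) \subset E$ whenever $\tau$
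is bounded on $R$. We begin with the argument of Kobayashi and Luo.

\begin{lemma} \label{lemma:chain}
Let $F$ be filling, let $k$ be a positive integer, and let $\a_n$ and
$\b_n$ be curves with $\dc{\a_n, \b_n} \le k$, such that $\a_n \to A$
and $\b_n \to B$ in $\PMF$. If $A \in Z(F)$, then $B \in Z(F)$.
\end{lemma}

\begin{proof}
Choose curves $\a_n = c_n^0, c_n^1, \ldots, c_n^k = \b_n$, allowing
repetitions, with $i(c_n^j, c_n^{j+1}) = 0$. Pass to a subsequence
along which each $c_n^j$ converges to some $C^j$ in $\PMF$. Then
$i(C^j, C^{j+1}) = 0$ by continuity, so by \eqref{eq:filling}, if $C^j
\in Z(F)$ then $C^{j+1} \in Z(C^j) = Z(F)$. As $C^0 = A$ and $C^k =
B$, the result follows.
\end{proof}

\begin{proposition} \label{prop:translation}
Suppose that $t_n = \dt{x, \g_n y} \to \infty$, and that $(q_n, p_n) =
q(x, \g_n y)$ converges to a pair $(q, p) \notin E$. Then $\tau(\g_n)
\to \infty$. In particular, if $\tau$ is bounded on $R$, then $L(R)
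\subset E$.
\end{proposition}

\begin{proof}
The non-empty closed sets $Z(q^+)$ and $Z(p^+)$ are disjoint: if $A$
lay in both, then \eqref{eq:filling} would give $p^+ \in Z(A) =
Z(q^+)$, whereas $i(q^+, p^+) > 0$. Choose a closed set $D \subset
\PMF$ which contains $Z(q^+)$ in its interior and is disjoint from
$Z(p^+)$, and let $X$ be the set of curves which lie in $D$. Both $D$
and its complement have non-empty interior, so we may fix curves $\a
\in X$ and $\b \notin X$.

Let $k$ be a positive integer. Given a set of curves $Y$, write
$N_k(Y)$ for the set of curves at $d_\C$-distance at most $k$ from
$Y$. We claim that for all sufficiently large $n$,
\begin{equation} \label{eq:nest}
N_k(\g_n X) \subset X.
\end{equation}
If not, then along a subsequence there are curves $\a_n \in X$ and
$\b_n \notin X$ with $\dc{\g_n \a_n, \b_n} \le k$. By compactness we
may assume that
\[ \a_n \to A, \qquad \g_n \a_n \to A', \qquad \b_n \to B \qquad
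\text{in } \PMF. \]
Choose $a_n, a_n' > 0$ so that $a_n \a_n \to A$ and $a_n' \g_n \a_n
\to A'$ in $\MF$. Applying Lemma \ref{lemma:identity} to $\g_n$ and
$\a_n$, and multiplying by $a_n a_n'$, gives
\[ i(a_n \a_n, p_n^+) \, i(a_n' \g_n \a_n, q_n^+) = e^{-2 t_n} \,
i(a_n \a_n, p_n^-) \, i(a_n' \g_n \a_n, q_n^-). \]
All four intersection numbers converge, and $t_n \to \infty$, so
\[ i(A, p^+) \, i(A', q^+) = 0. \]
As $D$ is closed, it contains $A$, so the first factor is non-zero.
Therefore $A' \in Z(q^+)$, and Lemma \ref{lemma:chain} gives $B \in
Z(q^+)$. So $B$ lies in the interior of $D$, which is impossible as no
$\b_n$ lies in $D$. This proves the claim.

Now suppose that $\g = \g_n$ satisfies \eqref{eq:nest}. Then
$N_{jk}(\g^j X) \subset X$ for all $j \ge 1$, since by induction
\[ N_{(j+1)k}(\g^{j+1} X) = N_k \big( \g N_{jk}(\g^j X) \big) \subset
N_k(\g X) \subset X. \]
As $\a \in X$ and $\b \notin X$, it follows that $\dc{\g^j \a, \b} >
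jk$. Hence $\dc{\a, \g^j \a} > jk - \dc{\a, \b}$ for all $j$, and so
$\tau(\g) \ge k$. Thus for every $k$, we have $\tau(\g_n) \ge k$ for
all sufficiently large $n$.
\end{proof}

\section{Asymptotics} \label{section:asymptotics}

It remains to count the elements whose directions lie near a compact
set of measure zero.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $m = m_x \times m_y$, and let $\e > 0$. By Proposition
\ref{prop:translation} and Lemma \ref{lemma:null}, the compact set
$L(R)$ has $m$-measure zero, so it lies in an open set $O$ with $m(O)
< \e$. Fix metrics on the spheres $S(x)$ and $S(y)$. About any point,
all but countably many balls have boundary of measure zero. We may
therefore cover $L(R)$ by finitely many products of open balls with
boundaries of measure zero, each product being contained in $O$. Let
$W$ be their union. The Borel sets with boundary of measure zero form
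an algebra, so $W$ is a finite disjoint union of products to which
Theorem \ref{theorem:abem} applies. Adding up the counts,
\[ \lim_{r \to \infty} e^{-hr} \, | \{ \g \in \G_r \mid q(x, \g y) \in
W \} | = m(W) < \e. \]

Only finitely many $\g \in R$ have $q(x, \g y) \notin W$. Indeed, each
$\G_r$ is finite and the complement of $W$ is compact, so infinitely
many would produce a point of $L(R)$ outside $W$. Therefore $\limsup
e^{-hr} |R \cap \G_r| \le \e$, and as $\e$ was arbitrary,
\[ |R \cap \G_r| = o(e^{hr}). \]
This bounds the numerator of \eqref{eq:main}. By Theorem
\ref{theorem:abem}, the denominator is asymptotic to $m_x(U) \, m_y(V)
\, e^{hr}$, and $m_x(U) \, m_y(V) > 0$, so the ratio tends to zero.
\end{proof}

\end{document}
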